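# A short proof of Itoh's identity for two permanents in the universal enveloping algebras of the symplectic Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Itoh showed that a certain sum of column-permanents in the universal enveloping algebra of the symplectic Lie algebra equals a symmetrized permanent, and is therefore central. We give a short, self-contained proof. The columns of the matrix of differential operators $\partial_z+F/z$ satisfy Heisenberg relations. The two permanents arise from two orderings of one exponential, and these orderings differ by a total derivative.

## Introduction

In this paper we give a short proof of the main theorems of M. Itoh [I2] on central elements of $U(\mathfrak{sp}_N)$. They concern two analogues of the Capelli determinant. The first, $D_k(u)$, is built from column-permanents, so its action on a highest weight vector can be read off directly. The second, $D'_k(u)$, is a symmetrized permanent, whose centrality is easy. The difficulty lies in proving that the two are equal.

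We first state the results. Let $N=2n$ and $i'=N+1-i$. Put $\varepsilon_i=-1$ for $i\le n$ and $\varepsilon_i=1$ for $i>n$. We take $\mathfrak{sp}_N\subset\mathfrak{gl}_N$ in the split realization, associated with the alternating matrix $J_0=(\varepsilon_j\delta_{ij'})$. It is spanned by the entries of the matrix

$$F=(F_{ij})_{1\le i,j\le N},\qquad F_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{j'i'}.$$

**Theorem A** ([I2])**.** *For all $k\ge1$ and $u\in\mathbb C$, the element*

$$D_k(u)=\sum_{\alpha}\frac1{\alpha!}\operatorname{per}\Bigl(\widetilde F_\alpha+u\mathbf 1_\alpha-\mathbf 1_\alpha\operatorname{diag}\bigl(\tfrac k2-1,\tfrac k2-2,\dots,-\tfrac k2\bigr)\Bigr)$$

*belongs to the center of $U(\mathfrak{sp}_N)$.*

Here and below, $\sum_\alpha$ runs over the sequences $1\le\alpha_1\le\dots\le\alpha_k\le N$, and $\alpha!$ is the product of the factorials of the multiplicities in $\alpha$. We write $\mathbf 1$ for the unit matrix and $Z_\alpha=(Z_{\alpha_p\alpha_q})_{1\le p,q\le k}$. The matrix $\widetilde F$ is $F-\operatorname{diag}(0,\dots,0,1,\dots,1)$, with $n$ zeros and $n$ ones. The column-permanent of a $k\times k$ matrix $M$ is

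$$\operatorname{per}M=\sum_{\sigma\in\mathfrak S_k}M_{\sigma(1)1}\cdots M_{\sigma(k)k}.$$

The symmetrized permanent of an $N\times N$ matrix $Z$ is

$$\operatorname{Per}_k(Z;a_1,\dots,a_k)=\frac1{k!}\sum_\alpha\frac1{\alpha!}\sum_{\sigma,\sigma'\in\mathfrak S_k}Z_{\alpha_{\sigma(1)}\alpha_{\sigma'(1)}}(a_1)\cdots Z_{\alpha_{\sigma(k)}\alpha_{\sigma'(k)}}(a_k),$$

where $Z_{ij}(a)=Z_{ij}+a\delta_{ij}$. The second element is

$$D'_k(u)=\operatorname{Per}_k\bigl(F+u\mathbf 1;\ \tfrac k2-1,\tfrac k2-2,\dots,-\tfrac k2+1,\ 0\bigr).$$

**Theorem B** ([I2])**.** *For all $k\ge1$ and $u\in\mathbb C$, we have $D_k(u)=D'_k(u)$.*

Since $D'_k(u)$ is central (Proposition 2.1), Theorem A follows from Theorem B.

The only earlier proof of Theorem B that we know is in Section 5 of [I2]. It passes through twelve auxiliary statements, which include recurrences for noncommutative factorial powers, an inversion formula, a conversion between two kinds of factorial powers, and a change of variables. Our proof needs none of these expansions. We absorb the shifts of $u$ into a differential operator, after which the columns of $F$ satisfy Heisenberg relations (Lemma 2.2). The two permanents are then given by the series

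$$e^{\xi_-}\,z\,e^{\xi_+}\qquad\text{and}\qquad e^{\xi/2}\,z\,e^{\xi/2},\qquad \xi=\xi_-+\xi_+$$

(Lemma 3.1). One application of the Leibniz rule shows that their difference is a total derivative (Lemma 3.2), which contributes nothing to the permanents.

Several ingredients come from earlier work. The description of permanents by commuting variables is taken from [I2], and it parallels the exterior calculus of Itoh and Umeda [IU]. Our relations (2.3) and (2.4) are equivalent to Lemmas 5.2 and 5.6 of [I2]. The splitting of the columns into two halves also occurs there, and our derivation $\nabla$ is the infinitesimal form of the change of variables used for Lemma 5.11 of [I2]. We prove all that we use of this material.

The insertion of $\partial_z$ goes back to Talalaev [T]. Chervov and Falqui [CF] observed that for $\mathfrak{gl}_N$ it yields a Manin matrix and produces the shifts automatically. For the other classical Lie algebras it is used together with the Brauer symmetrizer in [M] and [MNR], where the resulting elements of $U(\mathfrak{sp}_N)$ are of determinant type. Caracciolo and Sportiello [CS] applied oscillator algebras and the Campbell–Baker–Hausdorff formula to other Capelli type identities. The orthogonal counterparts of Theorems A and B are due to Wachi [W], with a direct proof in [I1]. What is new here, to our knowledge, is the Heisenberg form of the problem and the identity of Lemma 3.2.

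## 1. Permanents and the case of the general linear Lie algebras

In this section $Z$ is an $N\times N$ matrix over an associative $\mathbb C$-algebra $\mathcal A$.

**1.1.** Let $S=\mathbb C[x_1,\dots,x_N,y_1,\dots,y_N]$. Write $x_\alpha=x_{\alpha_1}\cdots x_{\alpha_k}$, and similarly for $y_\alpha$. We define a linear form on $S$ by

$$\langle x_\alpha y_\beta\rangle=\delta_{\alpha\beta}\,\alpha!$$

for non-decreasing sequences $\alpha,\beta$ of any lengths. On a tensor product of $S$ with another space, this bracket acts on the factor $S$. Checking on monomials gives

$$\langle x_i\varphi\rangle=\Bigl\langle\frac{\partial\varphi}{\partial y_i}\Bigr\rangle,\qquad \langle y_i\varphi\rangle=\Bigl\langle\frac{\partial\varphi}{\partial x_i}\Bigr\rangle. \tag{1.1}$$

In $S\otimes\mathcal A$ we put

$$\eta_j=\sum_i x_iZ_{ij},\qquad \Xi=\sum_jy_j\eta_j,\qquad \tau=\sum_jx_jy_j,$$

and $\eta_j(a)=\eta_j+ax_j$, $\Xi(a)=\Xi+a\tau$. The elements $\Xi(a)$, $a\in\mathbb C$, commute with one another.

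**Lemma 1.1.** *We have*

$$\operatorname{per}\bigl(Z_\alpha+\mathbf 1_\alpha\operatorname{diag}(a_1,\dots,a_k)\bigr)=\langle y_\alpha\,\eta_{\alpha_1}(a_1)\cdots\eta_{\alpha_k}(a_k)\rangle,$$

$$\operatorname{Per}_k(Z;a_1,\dots,a_k)=\frac1{k!}\langle\Xi(a_1)\cdots\Xi(a_k)\rangle .$$

*Proof.* The number $\langle x_{i_1}\cdots x_{i_k}y_\alpha\rangle$ counts the $\sigma\in\mathfrak S_k$ with $i_p=\alpha_{\sigma(p)}$ for all $p$. Hence, for any $j_1,\dots,j_k$,

$$\langle y_\alpha\,\eta_{j_1}(a_1)\cdots\eta_{j_k}(a_k)\rangle=\sum_{\sigma\in\mathfrak S_k}Z_{\alpha_{\sigma(1)}j_1}(a_1)\cdots Z_{\alpha_{\sigma(k)}j_k}(a_k).$$

Taking $j_p=\alpha_p$ gives the first formula. For the second, expand each factor as $\Xi(a)=\sum_jy_j\eta_j(a)$. Every sequence $(j_1,\dots,j_k)$ equals $(\alpha_{\sigma'(1)},\dots,\alpha_{\sigma'(k)})$ for exactly one non-decreasing $\alpha$ and exactly $\alpha!$ permutations $\sigma'$. ∎

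**1.2.** Let $\mathcal D$ be the algebra generated by $z$, $z^{-1}$ and $\partial_z=d/dz$. In $S\otimes\mathcal A\otimes\mathcal D$ we put

$$\xi_j=z^{-1}\eta_j+x_j\partial_z,\qquad \xi=\sum_jy_j\xi_j .$$

From $[\partial_z,z]=1$ and $[\partial_z,z^{-1}]=-z^{-2}$ we get

$$[\xi_j,z]=x_j,\qquad [\xi_j,\xi_l]=z^{-2}\bigl([\eta_j,\eta_l]-x_j\eta_l+x_l\eta_j\bigr). \tag{1.2}$$

This algebra acts on finite sums of expressions $\varphi z^a$ with $\varphi\in S\otimes\mathcal A$ and $a\in\mathbb C$, where $S\otimes\mathcal A$ acts by left multiplication. Denoting the action by a dot, we have

$$\xi_j\cdot\varphi z^a=\eta_j(a)\varphi\,z^{a-1},\qquad \xi\cdot\varphi z^a=\Xi(a)\varphi\,z^{a-1}. \tag{1.3}$$

The bracket involves only $x$ and $y$, so $\langle P\rangle\cdot z^a=\langle P\cdot z^a\rangle$ for every operator $P$.

*Remark.* The prototype of our argument is the matrix $Z=(E_{ij})$ over $U(\mathfrak{gl}_N)$. There $[\eta_j,\eta_l]=x_j\eta_l-x_l\eta_j$, so the $\xi_j$ commute (cf. [CF]), and

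$$\frac{\xi^k}{k!}=\sum_\alpha \frac{y_\alpha}{\alpha!}\,\xi_{\alpha_1}\cdots\xi_{\alpha_k}.$$

Applying this to $z^u$ and taking the bracket gives the $\mathfrak{gl}_N$ analogue of Theorem B, which concerns Nazarov's permanents [N].

## 2. The case of the symplectic Lie algebras

From now on $Z=F$ and $\mathcal A=U(\mathfrak{sp}_N)$. The only property of $F$ needed for Theorems A and B is the standard relation

$$[F_{ij},F_{pq}]=\delta_{jp}F_{iq}-\delta_{iq}F_{pj}-\varepsilon_i\varepsilon_j\bigl(\delta_{i'p}F_{j'q}-\delta_{j'q}F_{pi'}\bigr). \tag{2.1}$$

**2.1.** We begin with the centrality of the symmetrized permanent.

**Proposition 2.1.** *The element $\operatorname{Per}_k(F;a_1,\dots,a_k)$ is central for all $a_1,\dots,a_k\in\mathbb C$. In particular, $D'_k(u)$ is central.*

*Proof.* Put $L_{ij}=x_j\,\partial/\partial x_i-y_i\,\partial/\partial y_j$. Then $L_{ij}\tau=0$, and (1.1) gives $\langle L_{ij}\varphi\rangle=0$ for all $\varphi$. Multiplying (2.1) by $x_py_q$ and summing over $p,q$, we obtain

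$$[F_{ij},\varphi]=(L_{ij}-\varepsilon_i\varepsilon_jL_{j'i'})\varphi$$

for $\varphi=\Xi(a)$. Both sides are derivations in $\varphi$, so the same holds for $\varphi=\Xi(a_1)\cdots\Xi(a_k)$. Thus $[F_{ij},\langle\varphi\rangle]=0$, and Lemma 1.1 applies. ∎

**2.2.** The operators $\xi_j$ no longer commute, but they satisfy Heisenberg relations. Put

$$\Theta=\sum_i\varepsilon_ix_i\eta_{i'},\qquad \theta=z^{-2}\Theta .$$

**Lemma 2.2.** *The element $\theta$ commutes with $z$ and with every $\xi_j$, and*

$$[\xi_j,\xi_l]=\varepsilon_j\delta_{j'l}\,\theta,\qquad \sum_i\varepsilon_ix_i\xi_{i'}=z\theta .$$

*Proof.* Since $\varepsilon_{i'}=-\varepsilon_i$, we have

$$\sum_i\varepsilon_ix_ix_{i'}=0. \tag{2.2}$$

This gives the last formula. Next, take $q=l$ in (2.1), multiply by $x_ix_p$, and sum over $i,p$. The third term vanishes by (2.2), and we get

$$[\eta_j,\eta_l]=x_j\eta_l-x_l\eta_j+\varepsilon_j\delta_{j'l}\Theta. \tag{2.3}$$

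With (1.2), this gives $[\xi_j,\xi_l]$. From (2.3) and (2.2) we also obtain

$$[\eta_j,\Theta]=\sum_i\varepsilon_ix_i\bigl(x_j\eta_{i'}-x_{i'}\eta_j+\varepsilon_j\delta_{ij}\Theta\bigr)=2x_j\Theta. \tag{2.4}$$

Hence $[\xi_j,\theta]=z^{-3}[\eta_j,\Theta]-2z^{-3}x_j\Theta=0$. Finally, $[z,\theta]=0$ because $\theta$ does not involve $\partial_z$. ∎

## 3. Proof of the main theorem

We work with formal power series in $y_1,\dots,y_N$ over $\mathbb C[x_1,\dots,x_N]\otimes U(\mathfrak{sp}_N)\otimes\mathcal D$. We use the following standard identities. Let $A$ have no constant term, and suppose that $[A,B]$ commutes with $A$ and $B$. Then

$$Be^A=e^A\bigl(B-[A,B]\bigr),\qquad e^Ae^B=e^{[A,B]/2}e^{A+B}, \tag{3.1}$$

where in the second identity $B$ also has no constant term.

**3.1.** Put

$$\xi_-=\sum_{j\le n}y_j\xi_j,\qquad \xi_+=\sum_{j>n}y_j\xi_j,$$

and define

$$W=e^{\xi_-}\,z\,e^{\xi_+},\qquad W'=e^{\xi/2}\,z\,e^{\xi/2}=e^{\xi}\bigl(z-\tfrac12\tau\bigr).$$

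The last equality follows from $[\xi,z]=\tau$ and (3.1). Let $W_k$ and $W'_k$ be the components of degree $k$ in $y$.

**Lemma 3.1.** *For $k\ge1$ and $b=u+\frac k2-1$, we have*

$$\langle W_k\rangle\cdot z^b=D_k(u)\,z^{b-k+1},\qquad \langle W'_k\rangle\cdot z^b=D'_k(u)\,z^{b-k+1}.$$

*Proof.* By Lemma 2.2, the operators $\xi_1,\dots,\xi_n$ commute with one another, and so do $\xi_{n+1},\dots,\xi_N$. Hence

$$W_k=\sum_\alpha\frac{y_\alpha}{\alpha!}\;\xi_{\alpha_1}\cdots\xi_{\alpha_l}\;z\;\xi_{\alpha_{l+1}}\cdots\xi_{\alpha_k},$$

where $l$ is the number of entries of $\alpha$ that are at most $n$. Apply one summand to $z^b$. By (1.3), the operator $\xi_{\alpha_p}$ acts on the power $z^{a_p}$ and contributes the factor $\eta_{\alpha_p}(a_p)$, where

$$a_p=\begin{cases}u-\frac k2+p,&\alpha_p\le n,\\[2pt] u-\frac k2+p-1,&\alpha_p>n.\end{cases}$$

The matrix in the definition of $D_k(u)$ is exactly $F_\alpha+\mathbf 1_\alpha\operatorname{diag}(a_1,\dots,a_k)$. So Lemma 1.1 gives the first formula.

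For the second, we have $k!\,W'_k=\xi^{k-1}(\xi z-\frac k2\tau)$ and

$$\bigl(\xi z-\tfrac k2\tau\bigr)\cdot z^b=\Xi\bigl(b+1-\tfrac k2\bigr)z^b=\Xi(u)z^b .$$

Therefore

$$k!\,W'_k\cdot z^b=\Xi\bigl(u-\tfrac k2+1\bigr)\Xi\bigl(u-\tfrac k2+2\bigr)\cdots\Xi\bigl(u+\tfrac k2-1\bigr)\,\Xi(u)\,z^{b-k+1}.$$

These factors commute, and Lemma 1.1 applies again. ∎

**3.2.** Consider the derivation

$$\nabla=\sum_i\varepsilon_ix_i\frac{\partial}{\partial y_{i'}} .$$

It lowers the degree in $y$ by one. By (1.1), every $\varphi$ that is polynomial in $y$ satisfies

$$\langle\nabla\varphi\rangle=\sum_i\varepsilon_i\Bigl\langle\frac{\partial^2\varphi}{\partial y_i\,\partial y_{i'}}\Bigr\rangle=0, \tag{3.2}$$

because the terms for $i$ and $i'$ cancel.

**Lemma 3.2.** *We have*

$$W-W'=\nabla\bigl(f\,e^{\xi}\bigr),\qquad\text{where}\quad f=\sum_{m\ge1}\frac{\rho^m\theta^{m-1}}{m!},\quad \rho=-\frac12\sum_{j\le n}y_jy_{j'}.$$

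*Proof.* Put $\tau_+=\sum_{j>n}x_jy_j$. By (1.2), Lemma 2.2 and the definition of $\nabla$,

$$[\xi_+,z]=\tau_+,\qquad[\xi_-,\xi_+]=2\rho\theta,\qquad\nabla\xi=z\theta,\qquad\nabla\rho=\tfrac12\tau-\tau_+ .$$

Hence (3.1) gives

$$W=e^{\rho\theta}e^\xi(z-\tau_+)=e^{\rho\theta}\bigl(W'+(\nabla\rho)\,e^\xi\bigr). \tag{3.3}$$

Next, since $z\xi^q=\xi^qz-q\tau\xi^{q-1}$, we have

$$\nabla(\xi^{k+1})=\theta\sum_{q=0}^k\xi^{k-q}z\,\xi^q=(k+1)\,\theta\,\bigl(\xi^kz-\tfrac k2\tau\xi^{k-1}\bigr)=(k+1)!\,\theta\,W'_k .$$

Thus $\nabla e^\xi=\theta W'$. Moreover, $f\theta=e^{\rho\theta}-1$, and $\nabla f=e^{\rho\theta}\,\nabla\rho$ because $\nabla\theta=0$. The Leibniz rule and (3.3) now give

$$\nabla(fe^\xi)=e^{\rho\theta}(\nabla\rho)\,e^\xi+(e^{\rho\theta}-1)W'=W-W'. \qquad ∎$$

*Proof of Theorems A and B.* By Lemma 3.2, $W_k-W'_k$ is the image under $\nabla$ of the component of $fe^\xi$ of degree $k+1$. So $\langle W_k\rangle=\langle W'_k\rangle$ by (3.2), and Lemma 3.1 gives $D_k(u)=D'_k(u)$. This element is central by Proposition 2.1. ∎

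*Remarks.* (1) Lemma 3.1 accounts for the two irregular shifts in the theorems. The correction $\widetilde F-F$ comes from placing $z$ between the two halves of the columns. The additional parameter $0$ in $D'_k(u)$ comes from placing the same $z$ symmetrically.

(2) As in [I2], the eigenvalues of both elements follow at once. Let $v$ be a highest weight vector, so that $F_{ij}v=0$ for $i<j$ and $F_{ii}v=\lambda_iv$ for $i\le n$. Read a term of the column-permanent from right to left. It annihilates $v$ unless $\alpha_{\sigma(p)}=\alpha_p$ for $p=k,k-1,\dots,1$ in turn, and exactly $\alpha!$ permutations $\sigma$ satisfy this. Hence $D_k(u)=D'_k(u)$ acts on the module generated by $v$ as the scalar

$$\sum_\alpha\prod_{p=1}^k\bigl(u-\tfrac k2+p+\mu_{\alpha_p}\bigr),\qquad \mu_i=\lambda_i,\quad \mu_{i'}=-\lambda_i-1\quad(i\le n).$$
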